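\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\Fth}{F_{\mathrm{th}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rnd}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{A direct proof of the threshold formula\\
  for a toy charge density wave model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Kaspar and Mungan expressed the depinning threshold configuration of
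  a periodic toy charge density wave model as an explicit function of
  the disorder.  Their proof goes through an avalanche algorithm, its
  noncrossing property, and separate arguments for existence and
  uniqueness.  We give a proof of less than a page which uses no
  dynamics and yields existence, uniqueness and the formula together.
  It rests on the fact that a nonnegative integer vector with sum one
  has a single nonzero entry.  The same argument identifies the law of
  the threshold configuration, from which their exchangeability theorem
  and the exact distribution of the threshold force follow.
\end{abstract}

\section{Introduction}\label{sec:intro}

An elastic chain lying on a disordered substrate withstands a uniform
force up to a certain strength, and slides when the force is greater.
The last shape in which it can remain at rest is its \emph{threshold
  configuration}.  Chains of this kind model charge density waves
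\cite{FuLee,LeeRice}, and the onset of sliding is regarded, following
Fisher \cite{Fisher85}, as a critical phenomenon.

Kaspar and Mungan \cite{KMShort,KM} found a one-dimensional \emph{toy
  model} whose threshold configuration can be written down; see
\cite{IKM} for later work on its dynamics.  The formula was announced
in \cite{KMShort} and proved as Theorem 4.1 of \cite{KM}.  It is the
principal result on which the exact analysis in that paper is built.
The proof given there, which is the only earlier one we have
seen,\footnote{Statement numbers refer to the November 2013 arXiv
  version of \cite{KM}.  We have not consulted the journal version or
  Kaspar's 2014 Berkeley thesis.} proceeds by
\begin{itemize}
\item defining an avalanche algorithm and showing that it terminates
  (Proposition 3.2);
\item proving a noncrossing property for it (Lemma 3.4), a form of the
  no passing rule \cite{Middleton};
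\item showing that a threshold configuration exists, that it is almost
  surely unique, and that it is the only shape which the algorithm
  preserves (Proposition 3.6);
\item describing the image of the integer Laplacian (Lemma 7.1); and
\item checking, case by case, that the algorithm preserves the
  proposed shape.
\end{itemize}

Of these five stages we keep only the short computation in the fourth.
The others are replaced by a comparison with one vector $\vec{w}$.  Its
entries are less than $1$ apart, and it differs from the vector of
rescaled well coordinates of any configuration by an integer vector of
sum $1$.  If the largest coordinate of a configuration is at most the
largest entry of $\vec{w}$, integrality forces that difference to be
nonnegative, so it is a unit vector.  Periodicity then determines which
unit vector it is.

The ingredients have precedents.  That one should round, and then
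correct at the most favorable sites, is the motivation offered for the
formula in \cite{KMShort}; it is also how Conway and Sloane \cite{CS}
find a nearest point of the root lattice $A_n$.  A vector with entries
less than $1$ apart occurs in \cite[Section 4]{KM}, after the theorem,
in the description of the evolution between the two thresholds.  In
the language of chip-firing \cite{Biggs,BN}, our last step is the
familiar fact that a divisor of degree one on a cycle is equivalent to
exactly one vertex.  The general relation between effective divisors
and min-max problems on Laplacian lattices is developed by Amini and
Manjunath \cite{AM,Manjunath}.  Our contribution is to use the
comparison with $\vec{w}$ to prove optimality and uniqueness directly.
No result from any of these works is assumed.

Section \ref{sec:prelim} sets up the model, and Section \ref{sec:toy}
states the threshold formula.  Section \ref{sec:stats} gives
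probabilistic consequences, on which the formula does not depend.  The
proofs are collected in Section \ref{sec:proofs}, and Section
\ref{sec:conclusion} comments on the reach of the method.

\section{Preliminaries}\label{sec:prelim}

Fix $L \geq 2$ (for $L = 1$ there is only one configuration up to
translation).  Vectors are indexed by $0,\ldots,L-1$ and extended
periodically, and unmarked sums run over one period.  We write
$\vec{1}$ for the vector of ones, $\vec{\delta}_k$ for the unit vector
with entries $\delta_{ik}$, and
\[
  \Delta x_i = x_{i-1} - 2x_i + x_{i+1}
\]
for the periodic Laplacian.  Note that $\sum_i \Delta x_i = 0$.

The disorder consists of independent phases
$\alpha_0,\ldots,\alpha_{L-1}$, uniform on $(-\frac12,\frac12)$.  A
\emph{configuration} is a vector $\vec{m} \in \Z^L$ of well numbers,
and its \emph{rescaled well coordinates} in the toy model are
\begin{equation}\label{eqn:z}
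  \vec{z}(\vec{m}) = \Delta\vec{m} + \Delta\vec{\alpha}.
\end{equation}
Under a force $F$, particle $i$ is displaced from the center of its
well by $\eta z_i + F/\lambda$, and it leaves the well when this
exceeds $\frac12$.  Here $\lambda > 0$ is the strength of the substrate
potential and $\eta \in (0,1)$ solves $\lambda\eta = (1-\eta)^2$.  The
configuration which holds out longest is therefore the one whose
largest coordinate is least, as in \cite[Definition 3.5]{KM}.

\begin{definition}\label{def:threshold}
  A \emph{threshold configuration} is a minimizer $\vec{m}^+$ of
  $\max_i z_i(\vec{m})$ over $\vec{m} \in \Z^L$.  We put $\vec{z}^+ =
  \vec{z}(\vec{m}^+)$ and $z^+_{\max} = \max_i z^+_i$.  The
  \emph{threshold force} is $\Fth = \lambda(\frac12 - \eta
  z^+_{\max})$.
\end{definition}

Adding an integer multiple of $\vec{1}$ to $\vec{m}$ leaves
\eqref{eqn:z} unchanged.  We call this a \emph{translation}, and
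uniqueness is always meant up to translation.

Let $\rnd{x}$ be the integer with $x - \rnd{x} \in
(-\frac12,\frac12]$, and set
\begin{equation}\label{eqn:omega}
  \omega_i = \Delta\alpha_i - \rnd{\Delta\alpha_i},
  \qquad
  S = \sum_i \rnd{\Delta\alpha_i} = -\sum_i \omega_i.
\end{equation}
The last expression shows that $|S| \leq L/2$.  In particular $|S| + 1
\leq L$, so there are enough sites for the selections made below.

\section{The toy model: the threshold formula}\label{sec:toy}

The following is \cite[Theorem 4.1]{KM}, including its assertion of
uniqueness, with the exceptional null set made explicit.

\begin{theorem}\label{thm:main}
  Almost surely $\omega_0,\ldots,\omega_{L-1}$ are distinct.  For any
  $\vec{\alpha} \in \R^L$ with this property, define $\vec{J} \in \Z^L$
  by the following rule.
  \begin{itemize}
  \item If $S \geq 0$, put $J_i = 1$ at the sites of the $S+1$ smallest
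    $\omega_i$, and $J_i = 0$ elsewhere.
  \item If $S < 0$, put $J_i = -1$ at the sites of the $|S|-1$ largest
    $\omega_i$, and $J_i = 0$ elsewhere.
  \end{itemize}
  Let $k^+ \in \{0,\ldots,L-1\}$ be given by
  \begin{equation}\label{eqn:k}
    k^+ \equiv \sum_{i=0}^{L-1} i\,(J_i - \rnd{\Delta\alpha_i})
    \pmod{L}.
  \end{equation}
  Then a threshold configuration $\vec{m}^+$ exists, is unique up to
  translation, and satisfies
  \begin{equation}\label{eqn:main}
    \Delta m^+_i = -\rnd{\Delta\alpha_i} + J_i - \delta_{ik^+}.
  \end{equation}
\end{theorem}

The comparison vector of the introduction is
\begin{equation}\label{eqn:w}
  \vec{w} = \vec{\omega} + \vec{J},
\end{equation}
and \eqref{eqn:main} says that $\vec{z}^+ = \vec{w} -
\vec{\delta}_{k^+}$.  In terms of $\vec{w}$, the five cases for
$z^+_{\max}$ in \cite[Corollary 4.2]{KM} become one, and we can also
say how far the other configurations fall short.

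\begin{corollary}\label{cor:max}
  In the setting of Theorem \ref{thm:main}, $z^+_{\max} = \max_{i \neq
    k^+} w_i$.  Every configuration $\vec{m}$ other than a translate of
  $\vec{m}^+$ has
  \begin{equation}\label{eqn:gap}
    \max_i z_i(\vec{m}) \geq 1 + \min_i w_i > \max_i w_i.
  \end{equation}
\end{corollary}

For example, take $L = 4$ and $\vec{\alpha} = (-0.4,\, 0.3,\, -0.25,\,
-0.1)$.  Then $\Delta\vec{\alpha} = (1,\, -1.25,\, 0.7,\, -0.45)$, so
$S = 1$, $\vec{J} = (0,0,1,1)$, $k^+ = 0$, and
\[
  \vec{w} = (0,\, -0.25,\, 0.7,\, 0.55), \qquad
  \vec{z}^+ = (-1,\, -0.25,\, 0.7,\, 0.55),
\]
with $\vec{m}^+ = (1,0,0,0)$.  The configuration $(1,0,1,1)$ has
largest coordinate $0.75$, and so attains the first bound in
\eqref{eqn:gap}.

\section{Statistical results}\label{sec:stats}

The proof of Theorem \ref{thm:main} shows that $\vec{w}$ lies in
\begin{equation}\label{eqn:W}
  W = \Bigl\{ \vec{x} \in \R^L : \sum_i x_i = 1
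  \text{ and } x_i - x_j < 1 \text{ for all } i,j \Bigr\},
\end{equation}
a bounded open subset of a hyperplane.  Its law on this set is as
simple as possible.

\begin{theorem}\label{thm:law}
  The vector $\vec{w}$ is uniform on $W$, the site $k^+$ is uniform on
  $\{0,\ldots,L-1\}$, and the two are independent.  In particular, the
  entries of $\vec{z}^+$ are exchangeable.
\end{theorem}

The last assertion is \cite[Theorem 5.3]{KM}, which is obtained there
from two Fourier computations (Proposition 5.1 and Lemma 7.2).  Knowing
the full law, we can also read off that of the threshold force.

\begin{corollary}\label{cor:force}
  Let $U_1,\ldots,U_{L-1}$ be uniform on $(0,1)$, let $B$ be Bernoulli
  with mean $1/L$, and let all of these be independent.  Then
  \begin{equation}\label{eqn:force}
    z^+_{\max} \stackrel{d}{=}
    \frac{1 + U_1 + \cdots + U_{L-1}}{L} - B \min_i U_i.
  \end{equation}
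  Consequently
  \begin{equation}\label{eqn:mean}
    \bbE\Fth = \frac{\lambda(1-\eta)}{2}
    - \lambda\eta\left(\frac{1}{2L} - \frac{1}{L^2}\right),
  \end{equation}
  and as $L \to \infty$ the law of $L^{1/2}(\Fth - \bbE\Fth)$ converges
  to the centered Gaussian with variance $\lambda^2\eta^2/12$.
\end{corollary}

\begin{remark}
  The limiting mean and the $L^{-1/2}$ scale of the fluctuations appear
  in \cite{KMShort}, and Gaussian behavior is reported as a numerical
  observation in \cite[Corollary 5.2]{KM}.  By \eqref{eqn:mean}, the
  correction to the mean has order $L^{-1}$, rather than the
  $O(L^{-3/2})$ given in the arXiv version of \cite{KMShort}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  For $i \neq j$, the linear form $\Delta\alpha_i - \Delta\alpha_j$ is
  nonzero, its $\alpha_i$-coefficient being at most $-2$.  It is
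  therefore almost surely not an integer, and so $\omega_i \neq
  \omega_j$.

  Now fix $\vec{\alpha}$ with distinct $\omega_i$.  Put $\ell_i = J_i -
  \rnd{\Delta\alpha_i}$, so that $\vec{w} = \Delta\vec{\alpha} +
  \vec{\ell}$.  In both cases of the definition $\sum_i J_i = S + 1$,
  whence $\sum_i \ell_i = 1$.

  \medskip\noindent\emph{Step 1: $w_i - w_j < 1$ for all $i,j$.}  If
  $J_i \leq J_j$, then $w_i - w_j \leq \omega_i - \omega_j < 1$.  If
  $J_i > J_j$, then by construction $J_i - J_j = 1$ and $\omega_i <
  \omega_j$, so $w_i - w_j = 1 + \omega_i - \omega_j < 1$.

  \medskip\noindent\emph{Step 2: for every $\vec{m} \in \Z^L$,}
  \begin{equation}\label{eqn:key}
    \max_i z_i(\vec{m}) \leq \max_i w_i
    \quad\Longleftrightarrow\quad
    \Delta\vec{m} = \vec{\ell} - \vec{\delta}_k \text{ for some } k.
  \end{equation}
  The vector $\vec{q} = \vec{w} - \vec{z}(\vec{m}) = \vec{\ell} -
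  \Delta\vec{m}$ has integer entries and sum $1$.  If the left side of
  \eqref{eqn:key} holds, Step 1 gives $q_j \geq w_j - \max_i w_i > -1$
  for every $j$.  Thus the $q_j$ are nonnegative integers with sum $1$,
  and $\vec{q} = \vec{\delta}_k$ for some $k$.  Conversely, if $\vec{q}
  = \vec{\delta}_k$, then $\vec{z}(\vec{m}) \leq \vec{w}$ entry by
  entry.

  \medskip\noindent\emph{Step 3: the equation $\Delta\vec{m} =
    \vec{\ell} - \vec{\delta}_k$ has an integer solution only for $k =
    k^+$, and then has exactly one up to translation.}  Fix $0 \leq k <
  L$ and put $\vec{b} = \vec{\ell} - \vec{\delta}_k$, which has sum
  zero.  Configurations up to translation correspond bijectively,
  through $s_i = m_{i+1} - m_i$, to periodic integer vectors $\vec{s}$
  with sum zero.  The equation reads $s_i - s_{i-1} = b_i$, and its
  periodic integer solutions are
  \[
    s_i = c + b_0 + \cdots + b_i \quad (0 \leq i < L), \qquad c \in \Z.
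  \]
  These have
  \[
    \sum_i s_i = Lc + \sum_j (L-j)\,b_j = Lc + k - \sum_j j\,\ell_j.
  \]
  By division with remainder, this vanishes for exactly one pair
  $(c,k)$, and in that pair $k = k^+$.

  \medskip By Steps 2 and 3 there is, up to translation, exactly one
  configuration with $\max_i z_i(\vec{m}) \leq \max_i w_i$, and it
  satisfies \eqref{eqn:main}.  All others have a larger maximum, so it
  is the unique minimizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
  By Step 1, $w_{k^+} - 1$ is smaller than every entry of $\vec{w}$,
  which gives the formula for $z^+_{\max}$.  If $\vec{m}$ is not a
  translate of $\vec{m}^+$, then by Step 3 the vector $\vec{q}$ of Step
  2 is not a unit vector.  Some entry $q_j$ is then at most $-1$, and
  $z_j(\vec{m}) \geq w_j + 1$.  The strict inequality in
  \eqref{eqn:gap} is Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
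  Let $H = \{\vec{x} \in \R^L : \sum_i x_i = 0\}$.  The kernel of
  $\Delta$ consists of the constants, so $\Delta$ maps $\R^L$ onto $H$,
  and $\Lambda = \Delta\Z^L$ is a lattice of full rank in $H$.  Thus
  $\Delta$ induces a continuous surjective homomorphism of tori
  $\R^L/\Z^L \to H/\Lambda$, which carries the uniform law to the
  uniform law.  Writing $p : H \to H/\Lambda$ for the projection, we
  conclude that $p(\Delta\vec{\alpha})$ is uniform.

  Consider $\Omega = \bigcup_k (W - \vec{\delta}_k) \subset H$.  The
  union is disjoint, because a point of $W - \vec{\delta}_k$ has its
  unique smallest entry at $k$.  We claim that $p$ is injective on
  $\Omega$.  Given $\vec{x} \in W - \vec{\delta}_k$, choose
  $\vec{\alpha}' \in \R^L$ with $\Delta\vec{\alpha}' = \vec{x}$.  Steps
  2 and 3 use only that $\vec{\ell}$ is an integer vector with
  $\Delta\vec{\alpha} + \vec{\ell} \in W$, so they apply with
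  $(\vec{\alpha}', \vec{\delta}_k)$ in place of $(\vec{\alpha},
  \vec{\ell})$.  They show that $\vec{x}$ is the unique point of
  $\vec{x} + \Lambda$ whose largest entry is least.  Hence $\vec{x}$ is
  determined by $p(\vec{x})$, as claimed.

  Almost surely $\vec{z}^+ = \vec{w} - \vec{\delta}_{k^+}$ belongs to
  $\Omega$, and $p(\vec{z}^+) = p(\Delta\vec{\alpha})$.  Since $p$ is a
  local isometry and is injective on $\Omega$, every Borel set $A
  \subset \Omega$ has
  \[
    \bbP(\vec{z}^+ \in A)
    = \bbP\bigl(p(\Delta\vec{\alpha}) \in p(A)\bigr)
    = \frac{\vol(A)}{\vol(H/\Lambda)}.
  \]
  So $\vec{z}^+$ is uniform on $\Omega$, a disjoint union of $L$
  translates of $W$.  This is the stated joint law of $\vec{w}$ and
  $k^+$.  Exchangeability follows because permutations of the
  coordinates preserve $\Omega$ and its volume measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:force}]
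  By the symmetry of $W$, we may condition on $w_0$ being the strictly
  largest entry of $\vec{w}$.  The differences $U_i = w_0 - w_i$, $1
  \leq i < L$, define an affine bijection from this part of $W$ onto
  $(0,1)^{L-1}$, so they are independent and uniform.  From $\sum_i w_i
  = 1$ we get $Lw_0 = 1 + U_1 + \cdots + U_{L-1}$.  By Corollary
  \ref{cor:max}, $z^+_{\max}$ equals $w_0$ if $k^+ \neq 0$, and equals
  $w_0 - \min_i U_i$ if $k^+ = 0$.  The latter event has probability
  $1/L$ and is independent of $\vec{w}$, which proves
  \eqref{eqn:force}.

  As $\bbE \min_i U_i = 1/L$, we have $\bbE z^+_{\max} = \frac12 +
  \frac{1}{2L} - \frac{1}{L^2}$, and \eqref{eqn:mean} follows.  Since
  $\bbP(B \neq 0) \to 0$, the Gaussian limit is the central limit
  theorem for the $U_i$, whose variance is $1/12$.
\end{proof}

\section{Conclusions and remaining questions}\label{sec:conclusion}

The threshold formula for the toy model is a static, arithmetic fact.
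Each part of it has a plain role: $\vec{J}$ brings all the coordinates
into a window of width less than one, at the price of making their sum
too large by one, and $k^+$ is the only site at which periodicity
allows that unit to be removed.

The avalanche algorithm of \cite{KM} keeps its place in describing how
the chain travels to threshold, and in the results of that paper on the
untruncated model.  We have not treated either.  In the untruncated
model a jump changes the coordinates by amounts which are not multiples
of a common unit, so Step 2 does not apply.  Since \eqref{eqn:gap}
separates the optimum from all its competitors, it is natural to ask
how small $\eta$ must be, in terms of $L$, for the two models to have
the same threshold configuration with high probability.

\end{document}
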